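\documentclass[12pt]{article}

\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\x}{\times}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\mathrm{supp\,}}
\newcommand{\Int}{\mathrm{int\,}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\Ho}{\mathrm{H}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}

\title{Non-orderability of negative sphere bundles and contactomorphisms without translated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

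\begin{document}
\maketitle

\begin{abstract}
We prove that the sphere bundle of a sufficiently negative vector bundle of rank at least two, over any closed integral symplectic manifold, is not orderable and carries a contactomorphism without translated points. These sphere bundles are prequantization spaces, and in general they are not Stein fillable. The result follows from a theorem on symplectic fibrations with large base. We also show that every non-orderable prequantization space gives a counterexample to Sandon's conjecture once its base is multiplied by a large two-torus.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A prequantization space over a closed connected symplectic manifold $(M,\om)$ is a principal bundle
\[
\wp:\Sigma\longrightarrow M
\]
with group $S^1=\R/\Z$, together with a connection form $\alpha$ satisfying $d\alpha=\wp^*\om$. Then $\alpha$ is a contact form whose Reeb flow is the circle action. Let $\Cont_0(\Sigma)$ be the identity component of the contactomorphism group. We study two rigidity properties.

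Following Eliashberg and Polterovich \cite{EP00}, $\Sigma$ is \emph{orderable} if no contractible loop in $\Cont_0(\Sigma)$ is generated by a positive contact Hamiltonian. Following Sandon \cite{San12}, $x\in\Sigma$ is a \emph{translated point} of $\varphi\in\Cont_0(\Sigma)$ if
\[
(\varphi^*\alpha)_x=\alpha_x\,,\qquad \wp(\varphi(x))=\wp(x)\,.
\]
Sandon's conjecture \cite{San13} predicts in particular that every $\varphi\in\Cont_0(\Sigma)$ has one.

Under a monotonicity assumption on $M$, Albers and Kang \cite[Theorem 1.1]{AK23} constructed a Rabinowitz Floer homology $\RFH^{\w_0}$ for $\Sigma$. It vanishes exactly when the Floer cap product with the Euler class is invertible. If it does not vanish, then $\Sigma$ is orderable and translated points always exist. This leaves open what happens when the Euler class is invertible. The examples understood so far come from exact symplectic geometry. They are the standard spheres \cite{EKP06,Can22}, and spaces that are accessible through a subcritical filling or a suitable open book \cite{HS24}. The purpose of this article is to show that both properties fail on a much larger class of prequantization spaces, one for each closed integral symplectic manifold and each vector bundle of rank at least two over it.

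\subsection*{Fibrations with large base}

We fix the following data.
\begin{itemize}
\item A closed connected symplectic manifold $(B,\om_B)$ of dimension $2n$ with a prequantization space $Q\to B$.
\item A fiber bundle $\pi:M\to B$ with closed connected fiber $F$.
\item A principal $S^1$-bundle $\Sigma_0\to M$ with a connection form $\alpha_0$ whose curvature $\tau$ is symplectic on each fiber of $\pi$.
\end{itemize}
Restricting $(\Sigma_0,\alpha_0)$ to a fiber gives a prequantization space $(P,\alpha_P)$ over $F$. For every large integer $N$ the form $\om_N:=\tau+N\pi^*\om_B$ is symplectic, and the tensor product of circle bundles with connection
\[
(\Sigma_N,\alpha_N):=\Sigma_0\otimes\pi^*Q^{\otimes N}
\]
is a prequantization space over $(M,\om_N)$.

By a \emph{contact handlebody} in $P$ we mean the image of a coorientation preserving contact embedding of $\big(\Int W\x(-a,a),\ker(dz+\lambda_W)\big)$, where $(W,\lambda_W)$ is a Liouville domain and $a>0$. We consider two conditions on the fiber.
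\begin{enumerate}
\item[(F1)] There are pairwise Poisson commuting functions $\chi_1,\dots,\chi_r\in C^\infty(F)$ with $\sum_j\chi_j=1$ such that each $\wp^{-1}(\supp\chi_j)$ lies in a contact handlebody in $P$.
\item[(F2)] Some element of $\Cont_0(P)$ has no translated point.
\end{enumerate}
The standard spheres of dimension at least three satisfy both. Condition (F1) also holds whenever $P$ has an open book with subcritical Weinstein pages, see Proposition \ref{prop:subcritical}.

\begin{thm}\label{thm:main}
The following statements hold for all sufficiently large $N$.
\begin{enumerate}[(a)]
\item If $P$ satisfies (F1), then $\Sigma_N$ is not orderable.
\item If $P$ satisfies (F2), then some element of $\Cont_0(\Sigma_N)$ has no translated point.
\item Let $P$ be any non-orderable prequantization space, let $B=\R^2/\Z^2$ have area one, and let $\Sigma_0=P\x B$ with $\alpha_0=\alpha_P$. Then some element of $\Cont_0(\Sigma_N)$ has no translated point.
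\end{enumerate}
\end{thm}

Parts (a) and (b) require nothing of $B$ or of the fibration. Hedicke and Shelukhin \cite[Section 1.2]{HS24} expect a close relation between non-orderability and the absence of translated points. Part (c) proves one implication for all prequantization spaces, after one stabilization.

\subsection*{Negative vector bundles}

Let $E\to B$ be the Hermitian line bundle with unit circle bundle $Q$. It is a negative line bundle, $c_1^E=-[\om_B]$. Let $V\to B$ be a Hermitian vector bundle of rank $k$ with a unitary connection. The unit sphere bundle $S(V\otimes E^{\otimes N})$ is the space $\Sigma_N$ for $\Sigma_0=S(V)$ and $M=\mathbb P(V)$.

\begin{cor}\label{cor:sphere}
If $k\geq2$ and $N$ is sufficiently large, then $S(V\otimes E^{\otimes N})$ is not orderable and has a contactomorphism which is isotopic to the identity and has no translated point.
\end{cor}

In particular $B\x\CP^1$ has a non-orderable prequantization space for every $B$. Over an aspherical base we obtain the converse of the criterion of Albers and Kang for these bundles.

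\begin{cor}\label{cor:dichotomy}
Let $\pi_2(B)=0$, let $k\geq1$, and let $N$ be sufficiently large. For $\Sigma=S(V\otimes E^{\otimes N})$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Sigma$ is orderable.
\item Every element of $\Cont_0(\Sigma)$ has a translated point.
\item The homology $\RFH^{\w_0}$ of $\Sigma$ is nonzero.
\item $k=1$.
\end{enumerate}
\end{cor}

The next corollary shows that the new examples are in general far from subcritical.

\begin{cor}\label{cor:topology}
Let $V$ be trivial of rank $k\geq2$, let $N$ be sufficiently large, and let $\Sigma=S(V\otimes E^{\otimes N})$.
\begin{enumerate}[(a)]
\item We have $\pi_1(\Sigma)\cong\pi_1(B)$. Every finitely presented group is the fundamental group of a non-orderable prequantization space of dimension seven.
\item If $n>k$, then $\Sigma$ bounds no Weinstein domain and has no open book with subcritical Weinstein pages.
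\end{enumerate}
\end{cor}

\begin{rem}\label{rem:intro}
$ $
\begin{enumerate}[(a)]
\item Eliashberg, Kim, and Polterovich \cite{EKP06} proved that the ideal boundary of $W\x\C^k$ is not orderable if $W$ is a Liouville manifold and $k\geq2$. Corollary \ref{cor:sphere} is the counterpart for a closed base. A contactomorphism of the fiber lifts to $W\x P$ by rescaling $W$ with its Liouville flow. On a closed base there is no such flow, and this is the difficulty we have to overcome.

\item Hedicke and Shelukhin \cite{HS24} proved non-orderability for open books with subcritical pages or with a smooth loose skeleton, for boundaries of subcritical Weinstein domains of dimension at least six, and for prequantizations of subcritical polarizations. Hedicke \cite{Hed26} treated an overtwisted three-sphere. The idea of detecting non-orderability with the contact Hofer norm of \cite{She17} is due to \cite{HS24}, and so are, in essence, Lemma \ref{lem:criterion} and Lemma \ref{lem:handlebody} below. The first contactomorphisms without translated points, on spheres, were found by Cant \cite{Can22}. Further examples are in \cite{HS24}. For results on the rigid side we refer to \cite{EP00,BZ15,AK23,BKK24,CKZ26}.

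\item The main step towards Theorem \ref{thm:main}.(a) is Proposition \ref{prop:uniform}. It bounds the Hofer norm of all flows coming from integrable systems on $B$ by a constant which is independent of $N$ and of the time. Cutting a flow into commuting pieces is an idea of Entov and Polterovich \cite{EP06}, see also \cite{SUV25} for the contact case. The forms $\om_N$ go back to Thurston \cite{Thu76}, see also \cite{GLS96}. The map \eqref{eq:gauge} used for part (c) is a variant of the squeezing map of \cite{EKP06}.

\item Some lower bound on $N$ is necessary. For $B=F=\CP^1$, the product bundle, and $N=1$, we obtain the unit cotangent bundle of $S^3$. It is orderable and always has translated points by \cite[Theorem 1.1]{AK23}.

\item We do not prove the converse of the criterion of Albers and Kang for arbitrary $M$, and we do not determine the optimal bound on $N$. We also do not know whether Theorem \ref{thm:main}.(a) holds for every non-orderable fiber.
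\end{enumerate}
\end{rem}

\section{Contact Hofer norm}\label{sec:hofer}

Let $(Y,\alpha)$ be a contact manifold with Reeb vector field $R$. The contact vector field $X_h$ of a function $h$ is determined by
\begin{equation}\label{eq:contact_vf}
\alpha(X_h)=h\,,\qquad \iota_{X_h}d\alpha=(Rh)\,\alpha-dh\,,
\end{equation}
and it satisfies $\mathcal L_{X_h}\alpha=(Rh)\,\alpha$. A contactomorphism is \emph{strict} if it preserves $\alpha$. On a prequantization space the pullback of a function on the base generates a strict flow which covers the Hamiltonian flow of that function. Poisson commuting functions give commuting flows.

\subsection{Short isotopies}

An \emph{isotopy} is a compactly supported path $\varphi=\{\varphi_t\}_{t\in[0,1]}$ of contactomorphisms with $\varphi_0=\id$. Products and inverses are taken for each $t$. If $\varphi$ is supported in an open set $U$, we put
\[
\|\varphi\|_U:=\inf_{\varphi'}\;\max_{(t,x)}|h'_t(x)|\,.
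\]
Here $\varphi'$ ranges over the isotopies which are homotopic to $\varphi$, with fixed end points and with compact support in $U$, and $h'_t$ is the Hamiltonian of $\varphi'$. Enlarging $U$ does not increase the norm. The norm is invariant under conjugation by strict contactomorphisms. If $\alpha$ is multiplied by a positive function bounded by $c$ on $U$, the norm grows at most by the factor $c$.

\begin{lem}\label{lem:norm}
$ $
\begin{enumerate}[(a)]
\item If $h_t$ generates $\varphi$, then $\|\varphi\|_U\leq\int_0^1\max|h_t|\,dt$.
\item We have $\|\varphi\psi\|_U\leq\|\varphi\|_U+\|\psi\|_U$ and $\|\varphi^{-1}\|_U=\|\varphi\|_U$.
\item If $\varphi^1,\dots,\varphi^l$ are supported in pairwise disjoint open sets $U_1,\dots,U_l\subset U$, then $\|\varphi^1\cdots\varphi^l\|_U\leq\max_i\|\varphi^i\|_{U_i}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), choose a smooth positive function $\mu(t)\geq\max|h_t|$ whose integral is close to $\int_0^1\max|h_t|\,dt$. After reparametrizing time with speed $\mu^{-1}\int_0^1\mu$, the Hamiltonian is bounded by $\int_0^1\mu$.

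The product $\varphi\psi$ is homotopic to the concatenation of $\{\psi_t\}$ and $\{\varphi_t\psi_1\}$, and these two paths have the Hamiltonians of $\psi$ and $\varphi$. The inverse $\varphi^{-1}$ is homotopic to $\{\varphi_{1-t}\varphi_1^{-1}\}$, which is generated by $-h_{1-t}$. Thus (b) follows from (a). In (c), the Hamiltonian of a product of disjointly supported isotopies is the sum of their Hamiltonians.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $Y$ be closed. If the Hamiltonian of an isotopy $\varphi$ is everywhere larger than $c$ and $\|\varphi\|_Y<c$, then $Y$ is not orderable.
\end{lem}
\begin{proof}
Let $\varphi'$ be homotopic to $\varphi$ with $|h'_t|<c$. The path $(\varphi')^{-1}\varphi$ is closed and contractible. It is generated by the push-forward of $X_{h_t}-X_{h'_t}$ under $(\varphi'_t)^{-1}$, so its Hamiltonian is positive. After reparametrizing near the end points, it is a smooth, nonconstant, nonnegative, contractible loop. By \cite[Criterion 1.2.C]{EP00}, there is then also a positive contractible loop.
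\end{proof}

\subsection{Contact handlebodies}

We write $T^n=\R^n/\Z^n$ and use coordinates $(q,p)$ on $T^*T^n=T^n\x\R^n$.

\begin{lem}\label{lem:handlebody}
Let $(W,\lambda_W)$ be a Liouville domain, and equip
\[
O:=T^*T^n\x\Int W\x(-a,a)
\]
with the contact form $dz+\lambda_W+p\cdot dq$. For every compact set $K\subset O$, there is a relatively compact open set $U\subset O$ containing $K$ such that $\|\varphi\|_U\leq2a$ for every isotopy $\varphi$ supported in $K$.
\end{lem}
\begin{proof}
Let $Z$ be the Liouville vector field of $\lambda_W+p\cdot dq$. Enlarging $K$, we may assume that $K=K_0\x[-a_0,a_0]$, where $a_0<a$ and $K_0\subset T^*T^n\x\Int W$ is compact and invariant under the flow of $-Z$. The contact vector field of the function $-z$ is $-Z-z\p_z$. Its flow $\sigma_s$, $s\geq0$, multiplies the contact form by $e^{-s}$ and maps $K$ into $K_0\x[-a_0e^{-s},a_0e^{-s}]$.

Choose compactly supported functions $\eta:T^*T^n\x\Int W\to[0,1]$ and $\zeta:(-a,a)\to[0,1]$ which equal one near $K_0$ and near $[-a_0,a_0]$, respectively. We extend $\zeta$ by zero. Let $\gamma_s$ be generated by
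\[
G_s:=-z\,\eta\,\zeta(e^sz)\,,\qquad s\geq0\,.
\]
All $G_s$ are supported in one relatively compact open set $U$, and $|G_s|\leq ae^{-s}$. Hence $\|\{\gamma_{st}\}_{t\in[0,1]}\|_U\leq a$ for all $s\geq 0$ by Lemma \ref{lem:norm}.(a). Since $G_s=-z$ near $\sigma_s(K)$, we have $\gamma_s=\sigma_s$ near $K$.

Now let $\varphi$ be supported in $K$ with Hamiltonian $h_t$. The isotopy $\psi_t:=\gamma_s\varphi_t\gamma_s^{-1}$ has Hamiltonian bounded by $e^{-s}\max|h|$. The family
\[
\gamma_{s(t+u(1-t))}^{-1}\,\psi_t\,\gamma_{s(t+u(1-t))}\,,\qquad u\in[0,1]\,,
\]
is a homotopy with fixed end points from $\{\gamma_{st}^{-1}\psi_t\gamma_{st}\}$ to $\varphi$. Lemma \ref{lem:norm}.(b) gives $\|\varphi\|_U\leq2a+e^{-s}\max|h|$, and we let $s\to\infty$.
\end{proof}

\section{Fibrations with large base}\label{sec:fibration}

We fix Riemannian metrics on $M$ and $B$, and denote by $\pr:\Sigma_N\to B$ the projection. Estimates of the form $O(1/N)$ are uniform on $\Sigma_N$.

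\subsection{Normal form}

Let $\lambda_0=\frac12\sum_j(x_jdy_j-y_jdx_j)$ on $\C^n$. A \emph{Darboux ball} in $B$ is the image of a symplectic embedding of a closed round ball in $(\C^n,d\lambda_0)$ centered at the origin.

Suppose that $\tau'$ is a closed 2-form on $M$ which is symplectic on the fibers of $\pi$. The $\tau'$-orthogonal complement of the vertical tangent bundle is called \emph{horizontal}. It is also the orthogonal complement for $\tau'+N\pi^*\om_B$. On it, this form equals $N\big(\pi^*\om_B+O(1/N)\big)$, and hence it is symplectic for large $N$. Moreover, if a 1-form $\beta$ vanishes on vertical vectors, then the solution $X$ of
\begin{equation}\label{eq:horizontal}
\iota_X(\tau'+N\pi^*\om_B)=\beta
\end{equation}
is horizontal, and $|X|\leq c|\beta|/N$ with $c$ independent of $N$.

\begin{lem}\label{lem:normal}
Let $D\subset B$ be a finite disjoint union of Darboux balls. There is a connection form $\alpha'_0$ on $\Sigma_0$ which agrees with $\alpha_0$ along the fibers over $B$ and has the following properties. Let $\alpha'_N$ be the induced connection form on $\Sigma_N$, and let $N$ be large.
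\begin{enumerate}[(a)]
\item There is an $S^1$-equivariant isomorphism $(\Sigma_N|_D,\alpha_N')\cong(D\x P,\alpha_P+N\lambda_0)$ over $D$.
\item There is an $S^1$-equivariant diffeomorphism $\Theta$ of $\Sigma_N$ such that $\Theta^*\alpha'_N=\alpha_N$ and $\mathrm{dist}(\pr\circ\Theta,\pr)=O(1/N)$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a vector field on $B$, we lift it first to a $\tau$-horizontal vector field on $M$ and then to a vector field $X$ on $\Sigma_0$ with $\alpha_0(X)=0$. The form $\mathcal L_X\alpha_0=\iota_X\wp^*\tau$ vanishes along the fibers of $\Sigma_0\to B$. Hence the resulting parallel transport is $S^1$-equivariant and preserves the restriction of $\alpha_0$ to these fibers.

Radial parallel transport over a slight enlargement $D^+$ of $D$ therefore gives $\Sigma_0|_{D^+}\cong D^+\x P$ with $\alpha_0=\alpha_P+\wp^*\beta'$. Here $\beta'$ is a 1-form on $D^+\x F$ which vanishes on vertical vectors. We multiply $\beta'$ by a cutoff function on $B$ which is supported in $\Int D^+$ and equals one on $D$. This gives a 1-form $\beta$ on $M$, and we set $\alpha_0':=\alpha_0-\wp^*\beta$. Since the components of $D$ are contractible, $Q|_D$ has a trivialization in which its connection form is $d\theta+\lambda_0$. This proves (a).

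For (b), consider $\alpha_{N,s}:=\alpha_N-s\wp^*\beta$ for $s\in[0,1]$. Its curvature is $\tau-s\,d\beta+N\pi^*\om_B$, and $d\beta$ vanishes on the fibers of $\pi$. Let $X_s$ solve \eqref{eq:horizontal} with $\tau'=\tau-s\,d\beta$. Then $|X_s|=O(1/N)$ uniformly in $s$. Let $\Theta_s$ be the flow of the lift $\widetilde X_s$ of $X_s$ to $\ker\alpha_{N,s}$. We compute
\[
\frac{d}{ds}\Theta_s^*\alpha_{N,s}=\Theta_s^*\big(-\wp^*\beta+\iota_{\widetilde X_s}d\alpha_{N,s}\big)=0\,,
\]
so $\Theta:=\Theta_1$ has the required properties.
\end{proof}

\subsection{Two models}

The \emph{cotangent model} is $T^*T^n\x P$ with the contact form $\alpha_P+p\cdot dq$. Its Reeb vector field is the Reeb vector field $R$ of $P$. By \eqref{eq:contact_vf}, along the flow of a function $h(q,p,y)$ we have
\begin{equation}\label{eq:flow_cotangent}
\dot q=\p_ph\,,\qquad \dot p=(Rh)\,p-\p_qh\,.
\end{equation}
For $m\in\Z^n$, the circle action on $P$ gives a diffeomorphism
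\begin{equation}\label{eq:lattice}
L_m(q,p,y):=\big(q,\;p-m,\;(m\cdot q)\,y\big)\,.
\end{equation}
It is strict, because it pulls $\alpha_P$ back to $\alpha_P+m\cdot dq$.

The \emph{linear model} is $\C^n\x P$ with the contact form $\alpha_P+\lambda_0$. Let $\varrho=\pi|w|^2$ for $w\in\C^n$. The vector fields $\frac12w$ and $2\pi iw$ contract with $d\lambda_0$ to $\lambda_0$ and $-d\varrho$. Thus, by \eqref{eq:contact_vf}, along the flow of a function $h(\varrho,y)$ we have
\begin{equation}\label{eq:flow_linear}
\dot w=\big(\tfrac12Rh+2\pi i\,\p_\varrho h\big)\,w\,.
\end{equation}
On $\{0\}\x P$ this flow is the contact flow of $h(0,\cdot)$.

\section{Orderability}\label{sec:order}

In this section we assume (F1). We write $\chi_j$ also for the pullback of $\chi_j$ to $P$.

\subsection{A uniform bound in the cotangent model}

We use the maximum norm on $\R^n$. The constants in the next proposition depend neither on the size of $f$ nor on the size of its support.

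\begin{prop}\label{prop:uniform}
There are constants $C,\rho>0$, depending only on $P$ and $n$, with the following property. Let $f\in C^\infty_c(\R^n)$, and let $\varphi^f$ be the isotopy of the cotangent model generated by $f(p)$. Then
\[
\|\varphi^f\|_{U}\leq C\,,\qquad U:=\{\mathrm{dist}(p,\supp f)<\rho\}\,.
\]
\end{prop}
\begin{proof}
Let $\iota:\Int W\x(-a,a)\to P$ be a contact handlebody containing $\supp\chi_j$, and write $\iota^*\alpha_P=e^g(dz+\lambda_W)$. The embedding
\[
(q,p,x,z)\longmapsto\big(q,\;e^{g(x,z)}p,\;\iota(x,z)\big)
\]
pulls $\alpha_P+p\cdot dq$ back to $e^g(dz+\lambda_W+p\cdot dq)$. Its image contains the compact set
\[
K_j:=T^n\x[-1,1]^n\x\supp\chi_j\,.
\]
We apply Lemma \ref{lem:handlebody} and note that $g$ and $p$ are bounded on the relatively compact set it provides. This yields $C_0>0$ and an integer $\rho_0\geq2$ such that
\begin{equation}\label{eq:one_piece}
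\|\varphi\|_{\{|p|<\rho_0\}}\leq C_0
\end{equation}
for every $j$ and every isotopy $\varphi$ supported in $K_j$.

Choose $\theta\in C_c^\infty((-1,1)^n)$ with $\sum_{m\in\Z^n}\theta(p-m)=1$, and put
\[
h_{m,j}:=f(p)\,\theta(p-m)\,\chi_j(y)\,.
\]
Only finitely many of these functions are nonzero, and their sum is $f(p)$. They are pulled back from functions on $T^*T^n\x F$ which Poisson commute pairwise. Hence their isotopies $\varphi^{m,j}$ commute, and $\varphi^f=\prod_{m,j}\varphi^{m,j}$.

Since $\supp\chi_j\subset P$ is $S^1$-invariant, the strict contactomorphism $L_m$ in \eqref{eq:lattice} maps $\supp h_{m,j}$ into $K_j$. Therefore \eqref{eq:one_piece} gives
\[
\|\varphi^{m,j}\|_{U_m}\leq C_0\,,\qquad U_m:=\{|p-m|<\rho_0\}\,.
\]
If $h_{m,j}\neq0$, then $U_m\subset U$ for $\rho:=\rho_0+1$. The sets $U_m$ are pairwise disjoint as $m$ runs through one residue class modulo $2\rho_0\Z^n$. By Lemma \ref{lem:norm}.(c), the product of the $\varphi^{m,j}$ over one residue class, with $j$ fixed, has norm at most $C_0$. There are $r(2\rho_0)^n$ such products. The claim follows from Lemma \ref{lem:norm}.(b) with $C:=r(2\rho_0)^nC_0$.
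\end{proof}

\subsection{Construction of the positive loop}

We cover $B$ by finitely many pieces of integrable systems. The associated flows do not commute, but they move points of $B$ slowly when $N$ is large. Because $C$ does not depend on $N$, a fixed amount of time will suffice.

\begin{proof}[Proof of Theorem \ref{thm:main}.(a)]
Every point of $B$ lies in the interior of a Darboux ball in which none of its coordinates $z_1,\dots,z_n$ vanishes. On the part of the open ball where all $z_j\neq0$, we use the coordinates
\[
I_j=\pi|z_j|^2\,,\qquad q_j=\tfrac{1}{2\pi}\arg z_j\,,\qquad \lambda_0=I\cdot dq\,.
\]
They identify this part with $T^n\x\Delta$ for an open simplex $\Delta\subset\R^n$. A function in $C^\infty_c(\Delta)$ extends by zero to a smooth function on $B$. By compactness, there are Darboux balls $D_1,\dots,D_l$ and nonnegative functions $f_i\in C_c^\infty(\Delta_i)$ of this kind with
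\begin{equation}\label{eq:cover}
f_1+\dots+f_l>2\quad\text{on }B\,.
\end{equation}
We fix $T:=lC+1$ with $C$ from Proposition \ref{prop:uniform}. None of these choices depends on $N$.

Applying Lemma \ref{lem:normal} to $D_i$, we obtain a contact form $\alpha_N^i$ and a diffeomorphism $\Theta_i$. The substitution $p=NI$ identifies the part of $(\Sigma_N,\alpha^i_N)$ over $T^n\x\Delta_i$ with the open subset $T^n\x N\Delta_i\x P$ of the cotangent model. Let $g_i^t$ be the flow of $f_i\circ\pr$ with respect to $\alpha_N^i$. In the model its Hamiltonian is $f_i(p/N)$. For large $N$, the $\rho$-neighborhood of $N\supp f_i$ lies in $N\Delta_i$. Thus Proposition \ref{prop:uniform}, applied to $Tf_i(p/N)$, shows that $\{g_i^{Tt}\}_{t\in[0,1]}$ has norm at most $C$ with respect to $\alpha^i_N$. By \eqref{eq:flow_cotangent}, $g_i^t$ preserves $I$ and shifts $q$ by $\frac tN\nabla f_i(I)$.

The flow $k_i^t:=\Theta_i^{-1}g_i^t\,\Theta_i$ is strict for $\alpha_N$ and has Hamiltonian $f_i\circ\pr\circ\Theta_i$. From the above and Lemma \ref{lem:normal}.(b) we obtain
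\begin{equation}\label{eq:k_i}
\big\|\{k_i^{Tt}\}_{t\in[0,1]}\big\|_{\Sigma_N}\leq C\,,\qquad
\mathrm{dist}(\pr\circ k_i^t,\pr)=O(1/N)\quad\text{for }|t|\leq T\,.
\end{equation}
Now consider the isotopy $\Phi_t:=k_1^{Tt}\cdots k_l^{Tt}$. By Lemma \ref{lem:norm}.(b),
\[
\|\Phi\|_{\Sigma_N}\leq lC<T\,.
\]
Since all factors are strict, the Hamiltonian of $\Phi$ is
\[
T\sum_{i=1}^l f_i\circ\pr\circ\Theta_i\circ\big(k_1^{Tt}\cdots k_{i-1}^{Tt}\big)^{-1}
=T\sum_{i=1}^lf_i\circ\pr+O(1/N)\,,
\]
where we used \eqref{eq:k_i} and Lemma \ref{lem:normal}.(b). By \eqref{eq:cover}, it is everywhere larger than $T$ if $N$ is large. Lemma \ref{lem:criterion} shows that $\Sigma_N$ is not orderable.
\end{proof}

\section{Translated points}\label{sec:translated}

We fix a smooth function $\kappa:\R\to[0,1]$ which equals one on $[-1,1]$, is supported in $[-2,2]$, and has $|\kappa'|\leq2$. Both constructions below produce a map $S\circ\psi$. The map $S$ is strict and displaces most fibers, while $\psi$ takes care of the remaining ones. If $\psi^*\alpha=e^G\alpha$, then $G$ vanishes at every translated point of $S\circ\psi$.

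\subsection{Localization at critical points}

\begin{proof}[Proof of Theorem \ref{thm:main}.(b)]
Let $\varphi\in\Cont_0(P)$ have no translated point, and let $k_t$ generate an isotopy from the identity to $\varphi$. We may assume $n\geq1$.

Choose a Morse function $h$ on $B$, and let $A$ be the time-one map of its Hamiltonian flow. We take $h$ so $C^2$-small that the fixed points of $A$ are exactly the critical points of $h$ and are nondegenerate. Let $D_i$ be disjoint Darboux balls centered at the critical points. There are smaller concentric closed balls $D_i^0$ and $c>0$ such that trajectories starting in $D^0_i$ stay in $\Int D_i$ for time one, and
\begin{equation}\label{eq:A}
|A(z)-z|\geq c|z|\qquad\forall z\in D_i^0\,.
\end{equation}
We apply Lemma \ref{lem:normal} to $\bigcup_iD_i$. By its part (b), it suffices to prove the claim for $\alpha_N'$. Let $\tau'$ be the curvature of $\alpha'_0$.

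Let $S$ be the time-one map of the contact Hamiltonian $Nh\circ\pr$. It is strict. The underlying vector field $X$ on $M$ solves $\iota_X(\tau'+N\pi^*\om_B)=-N\pi^*dh$. Hence it is horizontal, and $d\pi(X)$ differs from the Hamiltonian vector field of $h$ by $O(1/N)$. It follows that $\mathrm{dist}(\pr\circ S,A\circ\pr)=O(1/N)$. For large $N$, we therefore have:
\begin{enumerate}[(i)]
\item $\pr(S(x))\neq\pr(x)$ whenever $\pr(x)\notin\bigcup_i\Int D_i^0$.
\item Over $D_i^0$, the map $S$ covers the map $A\x\id_F$ on $D_i^0\x F$.
\end{enumerate}
Here (ii) holds because the symplectic form on $D_i\x F$ is a product.

We fix $b>4\pi\max|k|/c$. In the linear model, let $\psi$ be the time-one map of $\kappa(\varrho/b)\,k_t(y)$, and write $\psi^*(\alpha_P+\lambda_0)=e^G(\alpha_P+\lambda_0)$. Since $G$ is the integral of the Reeb derivative of the Hamiltonian along the trajectory, \eqref{eq:flow_linear} gives
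\begin{equation}\label{eq:psi}
\psi(w,y)=\big(e^{G/2+2\pi i\vartheta}\,w,\;y'\big)\,,\qquad 2\pi|\vartheta|\leq\frac{4\pi\max|k|}{b}<c\,,
\end{equation}
where $\vartheta$ and $y'$ depend on $(w,y)$. Moreover $\psi(0,y)=(0,\varphi(y))$. The substitution $w=\sqrt Nz$ identifies $(\Sigma_N|_{D_i},\alpha'_N)$ with a subset of the linear model. For large $N$, the set $\{\varrho\leq2b\}$ lies over $\Int D_i^0$. We insert a copy of $\psi$ over each $D_i^0$, extend by the identity, and denote the resulting element of $\Cont_0(\Sigma_N)$ again by $\psi$.

Suppose that $x$ is a translated point of $S\circ\psi$, so that $G(x)=0$. If $\pr(x)\notin\bigcup_i\Int D_i^0$, then $\psi(x)=x$, which contradicts (i). Thus $x=(z,y)$ with $z\in D_i^0$. By \eqref{eq:psi}, $\psi(x)$ lies over $z':=e^{2\pi i\vartheta}z$, and by (ii) we must have $A(z')=z$. Then \eqref{eq:A} yields
\[
c|z|=c|z'|\leq|A(z')-z'|=|z-z'|\leq2\pi|\vartheta|\,|z|\,.
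\]
Since $2\pi|\vartheta|<c$, this forces $z=0$. Now $\psi(x)=(0,\varphi(y))$, and (ii) shows $\wp(\varphi(y))=\wp(y)$. Finally $G(0,y)=0$ means $(\varphi^*\alpha_P)_y=(\alpha_P)_y$. So $y$ is a translated point of $\varphi$, a contradiction.
\end{proof}

\subsection{From positive loops to translated points}

\begin{proof}[Proof of Theorem \ref{thm:main}.(c)]
We use the cotangent model with $n=1$. Let $\ell=\{\ell_q\}_{q\in S^1}$ be a smooth loop in $\Cont_0(P)$ with Hamiltonian $k_q$ and with $\ell_q^*\alpha_P=e^{g_q}\alpha_P$. We define
\begin{equation}\label{eq:gauge}
\Gamma_\ell(q,p,y):=\big(q,\;e^{g_q(y)}p-k_q(\ell_q(y)),\;\ell_q(y)\big)\,.
\end{equation}
This map pulls $\alpha_P$ back to $e^{g_q}\alpha_P+(k_q\circ\ell_q)\,dq$. Hence it pulls $\alpha_P+p\,dq$ back to $e^{g_q}(\alpha_P+p\,dq)$.

Since $P$ is not orderable, there is a smooth family of loops $\ell^s$, $s\in[0,1]$, such that $\ell^0$ is constantly the identity and $\ell:=\ell^1$ has positive Hamiltonian $k_q$. The path $s\mapsto\Gamma_{\ell^s}$ starts at the identity and preserves $q$. Its Hamiltonian $K_s(q,y)$ therefore does not depend on $p$, and in particular it is bounded. Fix $b>16\max|K|$ so large that every $\Gamma_{\ell^s}$ maps $\{|p|\leq1\}$ into $\{|p|<b\}$. Let $\psi$ be the time-one map of $\kappa(p/b)\,K_s(q,y)$. It has the following properties.
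\begin{enumerate}[(i)]
\item It is supported in $\{|p|\leq2b\}$ and agrees with $\Gamma_\ell$ on $\{|p|\leq1\}$.
\item It shifts $q$ by at most $2\max|K|/b<\frac18$ in absolute value, by \eqref{eq:flow_cotangent}.
\end{enumerate}

We write $B=S^1\x\R/N\Z$ with $N\om_B=dp\wedge dq$. The pullback of $Q^{\otimes N}$ to the cylinder $S^1\x\R$ is trivial. After translating $p$, we may assume that its connection form is $d\theta+p\,dq$. Thus $\Sigma_N$ is a quotient of the cotangent model on which $p$ is defined modulo $N$. Put $m:=\lfloor N/2\rfloor$ and assume $m>4b+2$. Then $\psi$ and $L_m^{-1}\psi L_m$ descend to elements of $\Cont_0(\Sigma_N)$ with disjoint supports, centered at $p=0$ and $p=m$. Let $\Psi$ be their product, and write $\Psi^*\alpha_N=e^G\alpha_N$.

For large $N$ there is a smooth function $h:\R/N\Z\to\R$ such that
\[
\tfrac18\leq|h'(p)|\leq\tfrac12\qquad\text{whenever }\;\mathrm{dist}(p,\{0,m\})\geq1\,.
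\]
For instance, $h$ can increase with slope close to $\frac14$ on one of the two arcs and decrease with slope close to $-\frac14$ on the other. The time-one map $S$ of $h(p)$ is strict, preserves $p$, and shifts $q$ by $h'(p)$.

Suppose that $x=(q,p,y)$ is a translated point of $S\circ\Psi$. Then $G(x)=0$, and $\Psi(x)$ has the same $p$-coordinate as $x$. If $\mathrm{dist}(p,\{0,m\})\leq1$, then by (i) and \eqref{eq:gauge} the map $\Psi$ changes this coordinate by a value of $-k_q$. This is nonzero and smaller than $N$ in absolute value, a contradiction. Otherwise, by (ii), the map $S\circ\Psi$ shifts $q$ by a number whose absolute value lies strictly between $0$ and $\frac58$. This is again a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Examples}\label{sec:examples}

\subsection{Subcritical fibers}

\begin{prop}\label{prop:subcritical}
Condition (F1) holds in each of the following cases.
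\begin{enumerate}[(a)]
\item $P$ is the standard sphere $S^{2k-1}$ over $\CP^{k-1}$, with $k\geq2$.
\item The contact structure of $P$ is supported by an open book with subcritical Weinstein pages.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to find two compact sets $\Lambda_1,\Lambda_2\subset P$ with $\wp(\Lambda_1)\cap\wp(\Lambda_2)=\emptyset$ such that every compact subset of $P\setminus\Lambda_j$ lies in a contact handlebody. Indeed, we then choose $\chi_1$ equal to zero near $\wp(\Lambda_1)$ and equal to one near $\wp(\Lambda_2)$, and we put $\chi_2:=1-\chi_1$.

In case (a), we take two points on different Hopf fibers. The complement of a point in $S^{2k-1}$ is contactomorphic to $(\C^{k-1}\x\R,\ker(dz+\lambda_0))$, see \cite[Proposition 2.1.8]{Gei08}. This space is exhausted by contact handlebodies.

In case (b), let $\Lambda_1$ be the skeleton of a page. We use two facts from \cite{CM18}, in the form given in \cite[Section 2.4]{HS24}. The skeleton of any page has a neighborhood which is a contact handlebody. Moreover, every compact subset of $P\setminus\Lambda_1$ can be moved by a contactomorphism into any neighborhood of the skeleton of another page. Hence $\Lambda_1$ has the required property, and so does its image under any contactomorphism.

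Let $\dim P=2d+1$. Then $\Lambda_1$ is a finite union of submanifolds of dimension at most $d-1$, and $S^1\cdot\Lambda_1$ is the image of manifolds of dimension at most $d$. Finitely many contact vector fields span $TP$. By transversality, there is a contactomorphism $\phi$ with $\phi(\Lambda_1)\cap S^1\cdot\Lambda_1=\emptyset$. We take $\Lambda_2:=\phi(\Lambda_1)$.
\end{proof}

Case (b) includes the prequantization spaces of subcritical polarizations, see \cite[Section 1]{HS24}.

\subsection{Sphere bundles}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
The unitary connection on $V$ induces a connection form $\alpha_0$ on the circle bundle $S(V)\to\mathbb P(V)$. On each fiber $S^{2k-1}$ it restricts to the standard contact form with Reeb period one. Thus $P$ is the standard sphere, and $\Sigma_N=S(V\otimes E^{\otimes N})$. Condition (F1) holds by Proposition \ref{prop:subcritical}.(a). Condition (F2) is the theorem of Cant \cite{Can22}: for $k\geq2$, some element of $\Cont_0(S^{2k-1})$ has no translated point for the standard contact form. We conclude with parts (a) and (b) of Theorem \ref{thm:main}.
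\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $k=1$, then $M=B$ has $\pi_2(M)=0$, which is a case of condition (A1) in \cite{AK23}. By \cite[Theorem 1.1.(c)]{AK23}, $\RFH^{\w_0}$ is then the singular homology of $\Sigma$, so (iv) implies (iii).

If $k\geq2$, then $\pi_2(M)$ is generated by a line in a fiber of $\mathbb P(V)$. This line has area one and Chern number $k$, so condition (A3) in \cite{AK23} holds. Therefore \cite[Theorem 1.1.(e)]{AK23} applies for every $k$, and it shows that (iii) implies both (i) and (ii). By Corollary \ref{cor:sphere}, each of (i) and (ii) implies (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:topology}]
The fiber $S^{2k-1}$ is simply connected, so $\pi_1(\Sigma)\cong\pi_1(B)$. By \cite{Gom95}, every finitely presented group is the fundamental group of a closed symplectic four-manifold. Its symplectic form can be made integral by a perturbation and a rescaling. Taking $k=2$ proves (a).

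For (b), let $N>\int_B\om_B^n$. We use cohomology with coefficients in $\Z/N\Z$. The Euler class $(Nc_1^E)^k$ of $\Sigma\to B$ vanishes in it. By the Gysin sequence, $\pr^*$ is injective. Hence $u:=\pr^*c_1^E\in\Ho^2(\Sigma)$ satisfies $u^n\neq0$.

Put $d:=n+k\geq5$, so that $\dim\Sigma=2d-1$. Suppose that $\Sigma$ bounds a Weinstein domain $X$. Then $X$ is homotopy equivalent to a complex of dimension at most $d$, and $\Ho^3(X,\Sigma)\cong\Ho_{2d-3}(X)=0$. So $u$ extends over $X$. Since $2n>d$, the $n$-th power of the extension vanishes. This contradicts $u^n\neq0$.

Suppose now that $\Sigma$ has an open book with subcritical Weinstein pages. Then $\Sigma$ is the union of two thickened pages, each built from handles of index at most $d-2$. It therefore has a handle decomposition without handles of index $d-1$ and $d$, and $\Ho^{d-1}(\Sigma)=\Ho^d(\Sigma)=0$. But $u^j\neq0$ for $j=\lfloor d/2\rfloor\leq n$, and this class has degree $d-1$ or $d$. This contradiction finishes the proof.
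\end{proof}

\begin{thebibliography}{CKZ26}

\bibitem[AK23]{AK23} P.~Albers and J.~Kang, \emph{Rabinowitz Floer homology of negative line bundles and Floer Gysin sequence}, Adv. Math. \textbf{431} (2023), arXiv:2207.07179.

\bibitem[BKK24]{BKK24} J.~Bae, J.~Kang, and S.~Kim, \emph{Rabinowitz Floer homology for prequantization bundles and Floer Gysin sequence}, arXiv:2311.17866.

\bibitem[BZ15]{BZ15} M.~S.~Borman and F.~Zapolsky, \emph{Quasimorphisms on contactomorphism groups and contact rigidity}, Geom. Topol. \textbf{19} (2015), 365--411.

\bibitem[Can22]{Can22} D.~Cant, \emph{Contactomorphisms of the sphere without translated points}, arXiv:2210.11002.

\bibitem[CKZ26]{CKZ26} D.~Cant, E.~Kilgore, and J.~Zhang, \emph{Equivariant Floer cohomology for contactomorphisms of quotient spaces}, arXiv:2602.21152.

\bibitem[CM18]{CM18} S.~Courte and P.~Massot, \emph{Contactomorphism groups and Legendrian flexibility}, arXiv:1803.07997.

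\bibitem[EKP06]{EKP06} Y.~Eliashberg, S.~S.~Kim, and L.~Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. \textbf{10} (2006), 1635--1747.

\bibitem[EP00]{EP00} Y.~Eliashberg and L.~Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. \textbf{10} (2000), 1448--1476.

\bibitem[EP06]{EP06} M.~Entov and L.~Polterovich, \emph{Quasi-states and symplectic intersections}, Comment. Math. Helv. \textbf{81} (2006), 75--99.

\bibitem[Gei08]{Gei08} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[GLS96]{GLS96} V.~Guillemin, E.~Lerman, and S.~Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge University Press, 1996.

\bibitem[Gom95]{Gom95} R.~E.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

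\bibitem[Hed26]{Hed26} J.~Hedicke, \emph{A non-orderable overtwisted contact structure on the sphere}, arXiv:2608.12102.

\bibitem[HS24]{HS24} J.~Hedicke and E.~Shelukhin, \emph{Non-orderability and the contact Hofer norm}, arXiv:2411.19887.

\bibitem[San12]{San12} S.~Sandon, \emph{On iterated translated points for contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\x S^1$}, Internat. J. Math. \textbf{23} (2012).

\bibitem[San13]{San13} S.~Sandon, \emph{A Morse estimate for translated points of contactomorphisms of spheres and projective spaces}, Geom. Dedicata \textbf{165} (2013), 95--110.

\bibitem[She17]{She17} E.~Shelukhin, \emph{The Hofer norm of a contactomorphism}, J. Symplectic Geom. \textbf{15} (2017), 1173--1208.

\bibitem[SUV25]{SUV25} Y.~Sun, I.~Uljarevi\'c, and U.~Varolgunes, \emph{Contact big fiber theorems}, preprint, 2025.

\bibitem[Thu76]{Thu76} W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

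\end{thebibliography}

\end{document}
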